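\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Growth and Poles of Canonical Integrals of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown attached an integral to every graph with $n$ edges and every product $\omega$ of Borel's invariant forms of total degree $n-1$, and proved that it is finite. We show that the integral of $|\omega|$ is at most $C^n$, where $C$ depends neither on the graph nor on $\omega$. This is optimal up to the value of $C$: for every $\omega$, an explicit graph gives at least $2^{n-o(n)}$. We also determine the exact order of the pole of $\omega$ along the graph hypersurface. It is the same as that of the highest factor of $\omega$ alone.
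\end{abstract}

\maketitle

\section{Canonical integrals of graphs}

We begin by recalling the integrals introduced in \cite{Br}, and what has been learnt about them since.

\subsection{Definitions}
Let $G$ be a connected graph with edge set $E$, and put $n=|E|$ and $H=H_1(G;\R)\subset\R^E$. The Laplacian $\Lambda_G$ is the matrix of the restriction of $\sum_e x_ez_e^2$ to $H$ in an integral basis. Its determinant is the graph polynomial $\Psi_G$. For $k\geq1$ set
\[
\omega_G^{4k+1}=\tr\big((\Lambda_G^{-1}d\Lambda_G)^{4k+1}\big).
\]
The algebra of canonical forms has a basis consisting of $1$ and the \emph{monomials}
\begin{equation}\label{monomial}
\omega=\omega^{4k_1+1}\wedge\dots\wedge\omega^{4k_r+1},\qquad 1\leq k_1<\dots<k_r .
\end{equation}
If $\omega$ has degree $n-1$, then $2r^2+3r\leq n-1$, and so $r\leq\sqrt n$. In this case we write
\[
I_G(\omega)=\int_{\sigma_G}\omega_G,\qquad J_G(\omega)=\int_{\sigma_G}|\omega_G|,
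\]
where $\sigma_G$ is the projective simplex on which all $x_e>0$. The number $I_G(\omega)$ is the \emph{canonical integral}.

The forms $\omega_G$ depend only on $H$, and are defined for any subspace of $\R^E$. Call $B\subset E$ a \emph{basis} if the projection $H\to\R^B$ is an isomorphism. With $B'=E\setminus B$, we then have
\begin{equation}\label{A0}
H=\{z: z_{B'}=A^0z_B\}
\end{equation}
for a $B'\times B$ matrix $A^0$. The subspace $H$ is \emph{regular} if, for every basis, $A^0$ is totally unimodular, that is, all its minors lie in $\{0,\pm1\}$. Cycle spaces of graphs are regular \cite[Chapter 19]{Sch}.

\subsection{Examples}
Let $W_g$ be the wheel with an odd number $g\geq3$ of spokes, and let $\Omega=\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_{2g}$. Brown and Schnetz \cite{BS} proved that
\begin{equation}\label{wheel}
\omega^{2g-1}_{W_g}=\varphi\Big(\frac{\prod_{\text{spokes}}x_e}{\Psi_{W_g}}\Big)\frac{\Omega}{\Psi_{W_g}^2},
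\qquad |I_{W_g}(\omega^{2g-1})|=g\binom{2g}{g}\zeta(g),
\end{equation}
where $\varphi$ is a polynomial. We shall also use two facts recorded in \cite[Sections 10.4 and 10.5]{Br}:
\begin{equation}\label{feynman}
|\varphi(0)|=4g-2,\qquad \int_{\sigma_{W_g}}\frac{|\Omega|}{\Psi_{W_g}^2}=\binom{2g-2}{g-1}\zeta(2g-3).
\end{equation}

\subsection{Known results}
\begin{enumerate}
\item Every $I_G(\omega)$ is finite, and $\omega_G^{4k+1}$ has a pole of order at most $k+1$ along $\Psi_G=0$ \cite[Theorems 2.1 and 2.2]{Br}. Finiteness was extended to Voronoi cones in \cite{Bord}.
\item For $r=1$, Portner \cite{Po} identified canonical integrals with the weights of Rossi and Willwacher. Rojas \cite{Ro} identified them with values of Goncharov's Grassmannian polylogarithm, and proved absolute convergence for complex configurations.
\item Applications to the cohomology of $\mathrm{GL}_n(\Z)$ are given in \cite{Bord,BS,BPP}.
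\end{enumerate}

\subsection{Comments and questions}
The proof of finiteness in \cite{Br} uses a compactification and gives no estimate. The trace defining $\omega_G$ has factorially many terms, and the usual decomposition of $\sigma_G$ into Hepp sectors has $n!$ pieces. We know of no earlier bound in terms of $n$. Similarly, multiplying the bounds in (1) predicts a pole of order $5$ for $\omega^5\wedge\omega^9$, whereas the order found on $K_6$ in \cite[Section 10.3]{Br} is $3$. One is led to ask:
\begin{enumerate}
\item How large can a canonical integral be?
\item What is the true denominator of a canonical form?
\end{enumerate}

\section{Overview of contents}

\subsection{Growth}
Our main result turns the finiteness theorem into an estimate of the correct order.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\omega$ be a monomial \eqref{monomial} of degree $n-1$.
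\begin{enumerate}
\item[(i)] For every graph $G$ with $n$ edges, and more generally for every regular subspace of $\R^n$,
\[
|I_G(\omega)|\leq J_G(\omega)\leq C^n .
\]
\item[(ii)] There is a graph $G$ with $n$ edges such that $J_G(\omega)\geq 2^{n-1}n^{-3r}$.
\end{enumerate}
\end{thm}

Since $r\leq\sqrt n$, the quantity $\log\max_GJ_G(\omega)$ is of order exactly $n$ for large $n$, uniformly in $\omega$. The proof does not use the finiteness theorem. For primitive forms there is a small explicit constant.

\begin{thm}\label{primitive}
If $G$ has $n=4k+2$ edges, then $|I_G(\omega^{4k+1})|\leq n^2(2\pi)^{n/2}$.
\end{thm}

By \eqref{wheel}, the growth rate per edge of the largest primitive integral thus lies between $2$ and $\sqrt{2\pi}<2.51$.

\subsection{Poles}
Lower factors do not contribute to the denominator.

\begin{thm}\label{poles}
Let $\omega$ be a monomial \eqref{monomial}. For every graph $G$, the form $\Psi_G^{k_r+1}\omega_G$ has polynomial coefficients. For the complete graph $G=K_{2k_r+2}$, the form $\Psi_G^{k_r}\omega_G$ does not.
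\end{thm}

For comparison, multiplying the denominators of the factors gives the exponent $\sum_i(k_i+1)$.

\subsection{Method}
Theorem \ref{poles} is proved in Section \ref{sec:poles}. Sections \ref{sec:operators}--\ref{sec:sum} prove Theorem \ref{main}(i), in three steps.

First we regard differential forms as operators on an exterior algebra. Operator norms take account of the cancellations in the trace. Next, for each point of $\sigma_G$ and each scale, we divide the edges into weakly coupled blocks. Each block either makes the integrand small, or has its position determined by a sparse set of other edges. Finally, we repeat this at geometrically growing scales, and count the unit cubes, in logarithmic coordinates, on which the integrand can be large.

Theorem \ref{main}(ii) and Theorem \ref{primitive} are proved in Section \ref{sec:examples}.

\subsection{Questions}
We do not determine the best constant $C$, and the one given by our proof is very large. The computations of \cite{BS} up to seven loops suggest that wheels maximise $|I_G(\omega^{4k+1})|$, which would give the rate $2$ in the primitive case. We have not been able to prove or disprove this. For $r\geq2$, our lower bound concerns $J_G$ and not $|I_G|$.

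\subsection{Related work}
Theorem \ref{main}(i) is an analogue of the exponential bounds for convergent Feynman amplitudes of de Calan and Rivasseau \cite{CR}. Several ingredients are borrowed. Bounding fermionic sums by Hilbert space norms is standard in constructive field theory; see \cite{GK}. The convex optimisation and Gaussian sampling in Proposition \ref{blocks} follow the treatment of positive semi-definite permanents in \cite{AGOS}. The idea of recovering a tree from its degrees, used in Lemma \ref{sectors}, appears in \cite{Pos}. Theorem \ref{primitive} combines the formula of \cite{Po,Ro} with an identity of Kontsevich \cite[Section 6.6]{Ko} and the use of the argument map to bound volumes of amoebas \cite{MN}. Lemma \ref{rankone} refines the Schur complement computation of \cite[Section 5.2]{Br}.

\section{Invariant traces and rank one perturbations}\label{sec:poles}

We compute how an invariant trace changes when a matrix of rank one is added to $X^{-1}$, and deduce Theorem \ref{poles}.

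\subsection{A generating series}
We work in a graded-commutative $\Q$-algebra. Let $Y$ be a symmetric matrix, $\ell$ a column and $s$ a scalar, all of degree $0$. Let $\Xi$ be a symmetric matrix with entries of degree $1$. Put
\[
U=\sum_{j\geq0}U_jq^j=\sum_{j\geq0}\ell^T\Xi(Y\Xi)^{4j}\ell\;q^j,\qquad
V=\sum_{j\geq1}\ell^T\Xi(Y\Xi)^{4j-1}\ell\;q^j .
\]

\begin{lem}\label{rankone}
Let $Y_s=Y+s\ell\ell^T$, and define $\eta_j$ by $\sum_j\eta_jq^j=sU/(1-sV)$. Then
\[
\tr\big((Y_s\Xi)^{4j+1}\big)=\tr\big((Y\Xi)^{4j+1}\big)+(4j+1)\eta_j .
\]
\end{lem}

\begin{proof}
Treat $s$ as an indeterminate, and let $\mathcal G_s=\sum_{i\geq1}\ell^T\Xi(Y_s\Xi)^{i-1}\ell\,z^i$. Transposition multiplies the $i$th coefficient by $(-1)^{i(i-1)/2}$, so this coefficient vanishes unless $i\equiv0,1 \pmod 4$. Hence $\mathcal G_0=V+zU$, with $q=z^4$. Expanding $Y_s$ gives $\mathcal G_s=\sum_{j\geq0}s^j\mathcal G_0^{j+1}$. Since $U^2=0$, the odd part of $\mathcal G_s$ is $zU/(1-sV)^2$.

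For odd $i$, cyclicity of the trace shows that $\partial_s\tr((Y_s\Xi)^i)$ is $i$ times the coefficient of $z^i$ in $\mathcal G_s$. It remains to integrate in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{poles}}
Put $k=k_r$ and $\omega(Y)=\prod_a\tr((Y\Xi)^{4k_a+1})$.

\emph{The upper bound.} We claim that $\omega(Y_s)$ has degree at most $k+1$ in $s$. By Lemma \ref{rankone}, it suffices to check this for a product of $p$ distinct elements among $\eta_0,\dots,\eta_k$. We have
\[
(\eta_0,\dots,\eta_k)^T=s\,T^{-1}(U_0,\dots,U_k)^T,
\]
where $T$ is the unipotent matrix of multiplication by $1-sV$ modulo $q^{k+1}$. The entries of $T$ are even, and of degree at most $1$ in $s$. The $U_j$ anticommute. Our product is therefore $s^p$ times a combination of $p\times p$ minors of $T^{-1}$, with coefficients independent of $s$. By Jacobi's identity, each such minor is, up to sign, a minor of $T$ of size $k+1-p$. This proves the claim.

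Let $X$ be the generic symmetric matrix of size $g$, let $\Xi=dX$, and write $\omega_X=\omega(X^{-1})$. Let $X_1$ be obtained by deleting the last row and column of $X$. The Schur complement formula reads
\[
X^{-1}=(X_1^{-1}\oplus0)+\frac{\det X_1}{\det X}\,\ell\ell^T,
\]
where $\ell$ is regular away from $\det X_1=0$. By the claim, $\det(X)^{k+1}\omega_X$ is regular away from $\det X_1=0$. It is also regular away from $\det X=0$. The two determinants are coprime, so it is polynomial. Now specialise to $X=\Lambda_G$.

\emph{Sharpness.} Take $g=2k+1$. Then $\omega_X\neq0$; this is classical, and follows for instance from \cite[Theorem 1.1(ii)]{Bord}. The coefficients of $\omega(Y)$, as a polynomial in the entries of $Y$, span a non-zero $\mathrm{GL}_g$-submodule of the exterior algebra $\bigwedge(\mathrm{Sym}^2\Q^g)$ on the entries of $\Xi$. The coefficient of a monomial in $Y$ is a weight vector, and the $i$th coordinate of its weight counts the occurrences of the index $i$ in that monomial.

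The trace of degree $4k+1$ vanishes on matrices of size $2k$ \cite[Proposition 4.5]{Br}. So $\omega(Y)=0$ when the last row and column of $Y$ vanish. Consequently any highest weight $\nu$ of our submodule has $\nu_g>0$. The highest weights of $\bigwedge(\mathrm{Sym}^2\Q^g)$ are partitions with Frobenius symbol $(a_1+1,\dots,a_p+1\mid a_1,\dots,a_p)$ \cite[I.5, Example 9]{Mac}. Their first part exceeds their length by one. Hence $\nu_1=2k+2$.

It follows that, for $D=\operatorname{diag}(s,1,\dots,1)$ and generic $X$, the polynomial $\omega(DX^{-1}D)$ has degree at least $2k+2$ in $s$. As $s\to\infty$, the matrix $D^{-1}XD^{-1}$ stays bounded and has determinant $s^{-2}\det X$. If $\det(X)^k\omega_X$ were polynomial, we would get $\omega(DX^{-1}D)=O(s^{2k})$, a contradiction.

Finally, let $G=K_{g+1}$. Its vertex Laplacian $X$ is a generic symmetric matrix in the linear coordinates $x_e^{-1}$, and $\omega_G=\omega_X$, $\Psi_G=\det(X)\prod_ex_e$ \cite[Section 3.2 and Lemma 6.22]{Br}. The irreducible hypersurface $\det X=0$ is not a coordinate hyperplane, so $\omega_G$ has a pole of order exactly $k+1$ along $\Psi_G=0$. \qed

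\section{Canonical forms as operators}\label{sec:operators}

In this section and the next two, $H\subset\R^E$ is regular and $\omega$ is a monomial of degree $n-1$. The letter $C$ denotes absolute constants, which may change from line to line. Note that $n^{r+2}\leq C^n$.

\subsection{Logarithmic coordinates}
Fix $e_0\in E$ and write $x_e=4^{t_e}$, with $t_{e_0}=0$. Let $P_t$ be the orthogonal projection onto
\[
H_t=\{(2^{t_e}z_e)_e: z\in H\}.
\]
If $N$ is the matrix of a basis of $H$ with its rows multiplied by $2^{t_e}$, then $\Lambda=N^TN$, $d\Lambda=N^T\operatorname{diag}(d\log x_e)N$ and $P_t=N\Lambda^{-1}N^T$. Therefore
\[
\omega_G^{4k+1}=\tr\big((P_t\operatorname{diag}(d\log x_e))^{4k+1}\big).
\]

For $S\subset E$, let $\one_S$ be the diagonal projection onto $\R^S$. Let $T_1,\dots,T_{n-1}$ be a basis of the real diagonal matrices which vanish at $e_0$, and let $\det T$ be its determinant relative to the basis $(\one_{\{e\}})_{e\neq e_0}$. Put $\Xi=\sum_i\xi_iT_i$, where the $\xi_i$ generate an exterior algebra $\mathcal A$. The equation
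\begin{equation}\label{phi}
\prod_{a=1}^r\tr\big((P\Xi)^{4k_a+1}\big)=\phi(P)\,\det T\;\xi_1\cdots\xi_{n-1}
\end{equation}
defines a polynomial $\phi$ in the matrix $P$, independent of the $T_i$. We have
\begin{equation}\label{integral}
J_G(\omega)=(\log4)^{n-1}\int_{\R^{n-1}}|\phi(P_t)|\,dt .
\end{equation}

\subsection{Operator norms}
Declare the monomials in $\mathcal A$ to be orthonormal. Matrices with entries in $\mathcal A$ act on $\R^E\otimes\mathcal A$ by left multiplication, and $\|\cdot\|$ denotes the operator norm. It is submultiplicative, agrees with the usual norm on real matrices, and satisfies $\|\tr Y\|\leq n\|Y\|$. Every coefficient of an element of $\mathcal A$ is bounded by its norm.

For $\xi=\sum c_i\xi_i$ one has $\xi\xi^*+\xi^*\xi=\sum c_i^2$. Hence $\|\Xi\|\leq1$ whenever the $T_i$ are projections with disjoint supports.

\begin{lem}\label{fock}
Let $P,P'$ be orthogonal projections, and let $Q=1-P$.
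\begin{enumerate}
\item[(i)] $|\phi(P)|\leq n^r$ and $|\phi(P)-\phi(P')|\leq n^{r+1}\|P-P'\|$.
\item[(ii)] If $P$ commutes with $\one_S$, where $\varnothing\neq S\neq E$, then $\phi(P)=0$.
\item[(iii)] If $\|P\Xi Q\|\leq3$ and $\|Q\Xi P\|\leq3$, then $|\phi(P)\det T|\leq 3^n(n\|\Xi\|)^r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the standard basis in \eqref{phi}, so that $\|\Xi\|\leq1$. For the second inequality, replace the $n-1$ occurrences of $P$ by $P'$ one at a time.

For (ii), we may assume $e_0\notin S$ and choose $T_1=\one_S$. Write $\Xi=\xi_1\one_S+\Xi'$. For odd $i\geq3$, the coefficient of $\xi_1$ in $\tr((P\Xi)^i)$ is $i\tr((\one_SP\Xi')^{i-1})$. This is the trace of an even power of a matrix with odd entries, so it vanishes. Thus $\xi_1$ does not occur in \eqref{phi}.

For (iii), note that $\Xi^2=0$, because $\Xi$ is diagonal. Hence $(P\Xi P)^2=-(P\Xi Q)(Q\Xi P)$, and $\|\tr((P\Xi)^{4k+1})\|\leq n\|\Xi\|\,3^{4k}$.
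\end{proof}

\section{Sectors and blocks}\label{sec:blocks}

Call $t$ \emph{generic} if the differences $t_e-t_f$, for $e\neq f$, are all distinct. Throughout this section $t$ is generic and $\phi(P_t)\neq0$. We write $P=P_t$, $Q=1-P$ and $m_e=\lfloor t_e\rfloor$.

\subsection{Sectors}
Choose a basis $B$ which maximises $\sum_{e\in B}t_e$. With $A^0$ as in \eqref{A0}, put $A_{fe}=2^{t_f-t_e}A^0_{fe}$. Then
\[
H_t=\{u:u_{B'}=Au_B\},\qquad H_t^\perp=\{v:v_B=-A^Tv_{B'}\}.
\]
Call a pair $e\in B$, $f\in B'$ a \emph{link} if $A^0_{fe}\neq0$, and define its \emph{length} to be $t_e-t_f$. Exchanging $e$ for $f$ gives another basis, so lengths are positive and $|A_{fe}|\leq1$.

The links form a bipartite graph with vertex set $E$. It is connected, since otherwise $\phi(P)=0$ by Lemma \ref{fock}(ii). The lengths are distinct, so it has a unique spanning tree $\tau$ of least total length. We call $(B,\tau)$ the \emph{sector} of $t$.

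\begin{lem}\label{sectors}
At most $8^n$ sectors occur.
\end{lem}

\begin{proof}
There are at most $2^n$ bases. Given $B$, the length of a spanning tree is
\[
\sum_{e\in B}\deg(e)\,t_e-\sum_{f\in B'}\deg(f)\,t_f ,
\]
which depends only on its degrees. A tree which is the unique minimiser for some $t$ is therefore the only spanning tree with its degrees. The degrees are $n$ positive integers with sum $2n-2$, so there are at most $4^n$ possibilities.
\end{proof}

\begin{lem}\label{decay}
Let $\rho$ be the greatest length of a link of $\tau$. Then $|\phi(P)|\leq C^n2^{-\rho}$, and $|m_e|\leq n\rho+1$ for all $e$.
\end{lem}

\begin{proof}
Removing the longest link splits $\tau$ into a set $S$ and its complement. By minimality, every link between these two sets has length at least $\rho$. Replace the corresponding entries of $A$ by zero, obtaining $A'$ with $\|A-A'\|\leq n2^{-\rho}$.

The orthogonal projection $P'$ onto the graph of $A'$ commutes with $\one_S$. Both $(1-P')P$ and $(1-P)P'$ have norm at most $\|A-A'\|$, so $\|P-P'\|\leq2n2^{-\rho}$. Now apply Lemma \ref{fock}(i) and (ii). The second assertion follows by joining $e$ to $e_0$ in $\tau$.
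\end{proof}

\subsection{Blocks}
Fix an integer $M$ with $4\leq M\leq\sqrt n$, and put $\delta=2^{-M/2}\leq1/M$. A link is \emph{short} if its length is at most $M$. The \emph{blocks} are the connected components of the graph of short links. Since $\tau$ is minimal, two elements lie in the same block if and only if the path between them in $\tau$ consists of short links. Let $\mathcal S$ be the set of blocks which do not contain $e_0$.

Let $\tilde A$ be obtained from $A$ by keeping only the entries with $m_e-m_f\geq M$. Then $A-\tilde A$ is supported on short links, and so is block diagonal. For $\gamma\in\R^E$, put $u=P\gamma$ and $v=Q\gamma$, and define $L\gamma\in\R^E$ by
\[
(L\gamma)_{B'}=\tilde Au_B,\qquad (L\gamma)_B=-\tilde A^Tv_{B'} .
\]

Let $S$ be a block. For any $u\in H_t$ and $v\in H_t^\perp$,
\[
\langle u,\one_Sv\rangle=\sum_{f\in S\cap B'}(Au_B)_f\,v_f-\sum_{e\in S\cap B}u_e\,(A^Tv_{B'})_e .
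\]
The contributions of $A-\tilde A$ to the two sums cancel. In other words,
\begin{equation}\label{PSQ}
P\one_SQ=PL^T\one_SQ+P\one_SLQ .
\end{equation}

Now suppose that $|\gamma|^2=n$, and put $y_S=\max_{e\in S}|(L\gamma)_e|$. For $f\in S\cap B'$ we have $(L\gamma)_f=u_f-((A-\tilde A)u_B)_f$, which is at most $\sum_{e\in S}|u_e|$ in absolute value. The same holds on $S\cap B$ with $v$ in place of $u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sumy}
\sum_Sy_S\leq\sum_{e\in E}(|u_e|+|v_e|)\leq2n .
\end{equation}
We call $S\in\mathcal S$ \emph{loose} if $y_S\leq8\delta$, and \emph{pinned} otherwise. This depends on $\gamma$.

\subsection{Loose blocks make the integrand small}

\begin{prop}\label{blocks}
There is a vector $\gamma$ with $|\gamma|^2=n$ such that $|\phi(P)|\leq C^n\delta^{\,b}$, where $b$ is the number of loose blocks.
\end{prop}

\begin{proof}
For $S\in\mathcal S$, consider the positive definite quadratic form
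\[
q_S(\gamma)=|\one_SL\gamma|^2+\delta^2|\gamma|^2/n,
\]
which we identify with its matrix. Among positive semi-definite matrices of trace $n$, choose $W$ to maximise $\sum_{S\in\mathcal S}\log\tr(Wq_S)$. Put $c_S=\tr(Wq_S)^{-1/2}$, so that $c_S\leq1/\delta$. Differentiating along the segment from $W$ to $n\gamma\gamma^T$, for a unit vector $\gamma$, gives $\sum_Sc_S^2q_S(\gamma)\leq|\mathcal S|/n\leq1$. Hence the matrix $K=\sum_Sc_S\one_S$ satisfies $\|KL\|\leq1$.

Select one element in every block, taking $e_0$ in its own block. Let the $T_i$ be the matrices $\one_{\{e\}}$, for the unselected $e$, together with the $c_S\one_S$, for $S\in\mathcal S$. Then $|\det T|=\prod_Sc_S$, and
\[
\Xi=\Xi'+K\Xi'',\qquad \Xi'=\sum_e\xi_e\one_{\{e\}},\qquad \Xi''=\sum_S\xi_S\one_S .
\]
Both $\Xi'$ and $\Xi''$ have norm at most $1$, so $\|\Xi\|\leq2/\delta$. By \eqref{PSQ},
\[
P\Xi Q=P\Xi'Q+P(KL)^T\Xi''Q+P\Xi''(KL)Q ,
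\]
which has norm at most $3$. The transpose of \eqref{PSQ} gives the same bound for $Q\Xi P$. Since $Mr\leq n$, Lemma \ref{fock}(iii) yields
\begin{equation}\label{gain}
|\phi(P)|\leq3^n(2n/\delta)^r\prod_Sc_S^{-1}\leq C^n\prod_S\tr(Wq_S)^{1/2}.
\end{equation}

Let $\gamma$ be a centred Gaussian vector with covariance $W$. Then $q_S(\gamma)$ is distributed as $\sum\lambda_iX_i^2$, where the $X_i$ are independent standard normal variables, $\lambda_i\geq0$ and $\sum\lambda_i=\tr(Wq_S)$. As $\mathbb E\log X_i^2>-2$, concavity of the logarithm gives
\[
\mathbb E\log q_S(\gamma)\geq\log\tr(Wq_S)-2,\qquad \mathbb E\log|\gamma|^2\leq\log n .
\]
So some value of $\gamma$, rescaled to have $|\gamma|^2=n$, satisfies $\prod_S\tr(Wq_S)\leq\exp(2n)\prod_Sq_S(\gamma)$.

Finally, $q_S(\gamma)^{1/2}\leq|S|y_S+\delta$. This is at most $9|S|\delta$ if $S$ is loose, and at most $|S|(1+y_S)$ in any case. We have $\prod|S|\leq2^n$, and $\prod(1+y_S)\leq\exp(2n)$ by \eqref{sumy}. Substituting in \eqref{gain} completes the proof.
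\end{proof}

\subsection{Pinned blocks are determined by a sparse set}
We use regularity through the following standard rounding property.

\begin{lem}\label{round}
Let $N$ be totally unimodular and let $\zeta$ be a real vector. There is an integer vector $\nu$ with $\|N(\zeta-\nu)\|_\infty\leq1$ and $\|\nu\|_1\leq\|\zeta\|_1$.
\end{lem}

\begin{proof}
The polytope defined by $\lfloor\zeta\rfloor\leq\nu\leq\lceil\zeta\rceil$ and $\lfloor N\zeta\rfloor\leq N\nu\leq\lceil N\zeta\rceil$ contains $\zeta$. Its vertices are integral by the Hoffman--Kruskal theorem \cite[Chapter 19]{Sch}. The function $\|\cdot\|_1$ is linear on it, and so attains its minimum at a vertex.
\end{proof}

\begin{prop}\label{pin}
Let $|\gamma|^2=n$. There is a vector $\nu\in\Z^E$ with $\|\nu\|_1\leq4\delta n$ which has the following property. If $|(L\gamma)_f|>8\delta$, then $m_f$ lies in a set of at most $M+4$ integers. For given $H$, $B$ and $M$, this set depends only on $f$, on $\nu$, on the restriction of $m$ to the support of $\nu$, and on $h=\lfloor\log_2|(L\gamma)_f|\rfloor$.
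\end{prop}

\begin{proof}
Define $\zeta_e=\delta\,2^{m_e-t_e}u_e$ for $e\in B$, and $\zeta_f=\delta\,2^{t_f-m_f}v_f$ for $f\in B'$. Then $\|\zeta\|_1\leq4\delta n$ by \eqref{sumy}. For each integer $j$, apply Lemma \ref{round} to the part of $\zeta$ on $\{e\in B:m_e=j\}$, using the corresponding columns of $A^0$. Do the same on $\{f\in B':m_f=j\}$, using the transpose of $A^0$. Together these roundings define $\nu$.

Let $f\in B'$. By definition,
\[
(L\gamma)_f=\frac{2^{t_f}}{\delta}\sum_{j\geq m_f+M}2^{-j}\sum_{e\in B,\ m_e=j}A^0_{fe}\zeta_e .
\]
The integers $\alpha_j=\sum_{e\in B,\,m_e=j}A^0_{fe}\nu_e$ are determined by the given data, and each differs from the inner sum by at most $1$. So the number
\[
w=\frac{2^{t_f}}{\delta}\sum_{j\geq m_f+M}2^{-j}\alpha_j
\]
differs from $(L\gamma)_f$ by at most $4\cdot2^{-M}/\delta=4\delta$. If $|(L\gamma)_f|>8\delta$, it follows that $2^{h-1}<|w|<2^{h+2}$.

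Let $j_0$ be the least integer with $\alpha_{j_0}\neq0$. Some link joins $f$ to an element $e$ with $m_e=j_0$, so $m_f\leq j_0$. There are $M$ values of $m_f$ with $j_0-M<m_f\leq j_0$. If instead $m_f+M\leq j_0$, then the sum defining $w$ contains all the non-zero $\alpha_j$, and $w$ is $2^{t_f}$ times a known constant. This confines $t_f$ to a known interval of length $3$, and leaves at most $4$ values for $m_f$.

For $f\in B$, put $\alpha_j=\sum_{e\in B',\,m_e=j}A^0_{ef}\nu_e$. Then $(L\gamma)_f$ is within $2\delta$ of $-2^{-t_f}\delta^{-1}\sum_{j\leq m_f-M}2^j\alpha_j$. The same argument applies, with $j_0$ the greatest integer such that $\alpha_{j_0}\neq0$ and the inequalities between $m_f$ and $j_0$ reversed.
\end{proof}

\section{Summation over scales}\label{sec:sum}

We now prove Theorem \ref{main}(i). Consider the unit cubes $\{t:\lfloor t\rfloor=m\}$, where $m\in\Z^E$ and $m_{e_0}=0$, and discard those on which $\phi(P_t)$ vanishes identically. In each remaining cube choose a generic point at which $|\phi(P_t)|$ is at least half its supremum on the cube. Denote this value by $\phi_m$.

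By \eqref{integral} and Lemma \ref{sectors}, it is enough to fix a sector $(B,\tau)$ and to prove that $\sum_m\phi_m\leq C^n$, where $m$ runs over the cubes whose chosen point lies in that sector.

\subsection{The data attached to a cube}
Let $M_j=4^j$, and let $J\geq0$ be the greatest integer with $M_J\leq\sqrt n$. For $1\leq j\leq J$, apply Propositions \ref{blocks} and \ref{pin} at the chosen point, with $M=M_j$. We obtain a vector $\gamma$, a number $b_j$ of loose blocks, and an integer vector $\nu^{(j)}$. In each block $S\in\mathcal S$, choose an element $e_S$ with $|(L\gamma)_{e_S}|=y_S$. Define
\[
Z_1=E,\qquad Z_{j+1}=\{e_0\}\cup\operatorname{supp}\nu^{(j)}\cup\{e_S:S\text{ is loose at the scale }M_j\}.
\]
Since $\delta\leq1/M_j$, we have $|Z_j|\leq a_j$, where
\[
a_1=n,\qquad a_{j+1}=b_j+\lceil5n/M_j\rceil .
\]
Let $\Sigma_j$ be the pair consisting of $Z_j$ and the restriction of $m$ to $Z_j$. In particular, $\Sigma_1$ determines $m$.

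\begin{lem}\label{count}
Fix $b_1,\dots,b_J$, and let $1\leq j\leq J$. Given $\Sigma_{j+1}$, there are at most $M_j^{C_1(a_j+a_{j+1})}$ possibilities for $\Sigma_j$, where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
Write $M=M_j$ and $a=a_j+a_{j+1}$. Then $n\leq aM$, so $\binom{n+a}{a}\leq(CM)^a$. Let $R$ be the set of elements $e_S$, where $S$ is a pinned block which meets $Z_j$. We have $|R|\leq a_j$. We specify the following data in turn.
\begin{enumerate}
\item The sets $Z_j$ and $R$. There are at most $\binom{n+a}{a}^2$ choices.
\item The vector $\nu^{(j)}$. Since $\|\nu^{(j)}\|_1\leq a$, there are at most $2^a\binom{n+a}{a}$ choices.
\item The integers $h_S=\lfloor\log_2y_S\rfloor$, for $e_S\in R$. The integers $h_S+M$ are non-negative, and by \eqref{sumy} their sum is at most $aM+2n\leq3aM$. There are at most $\binom{3aM+a}{a}\leq(CM)^a$ choices.
\item The restriction of $m$ to $R$. We know $m$ on the support of $\nu^{(j)}$, which lies in $Z_{j+1}$. By Proposition \ref{pin}, there are at most $(M+4)^a$ choices.
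\end{enumerate}
At this point, every block which meets $Z_j$ contains an element of $R\cup Z_{j+1}$ at which $m$ is known.

The set $Z=Z_j\cup R\cup Z_{j+1}$ has at most $2a$ elements. Cut the subtree of $\tau$ spanned by $Z$ at the points of $Z$ and at its branch points. This gives at most $4a$ edge-disjoint paths. Let $l_i$ be the number of links in the $i$th path, so that $\sum l_i\leq n$.

For each path, we record either that it contains a link which is not short, or else the difference of the values of $m$ at its ends. This difference is at most $Ml_i$ in absolute value, so there are at most $4Ml_i$ options. By the inequality of arithmetic and geometric means, the total number of options is at most
\[
(4M)^{4a}\Big(1+\frac{n}{4a}\Big)^{4a}\leq(8M^2)^{4a}.
\]
These records determine which elements of $Z$ lie in the same block, and the differences of $m$ between any two which do. Hence they determine $m$ on $Z_j$. Since $M\geq4$, the product of all the counts is at most $M^{C_1a}$.
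\end{proof}

\subsection{End of the proof}
Take the geometric mean of the following bounds for $\phi_m$: that of Lemma \ref{decay}, with weight $1/2$; that of Proposition \ref{blocks} at the scale $M_j$, with weight $2^{-j-1}$, for $1\leq j\leq J$; and that of Lemma \ref{fock}(i), with the remaining weight. This gives
\[
\phi_m\leq C^n\,2^{-\rho/2}\prod_{j=1}^J2^{-2^{j-2}b_j}.
\]
By Lemma \ref{decay},
\[
2^{-\rho/2}\leq2\prod_{e\in Z_{J+1}}2^{-|m_e|/(2n^2)} .
\]
For fixed $b_1,\dots,b_J$, the sum of the right-hand side over all possible $\Sigma_{J+1}$ is at most $(Cn^3)^{a_{J+1}}$. As $n<M_{J+1}^2$, this is at most $M_{J+1}^{C_1a_{J+1}}$, after increasing $C_1$. Applying Lemma \ref{count} for $j=J,\dots,1$, we obtain
\[
\sum_m\phi_m\leq C^n\sum_{b_1,\dots,b_J}\ \prod_{j=1}^{J+1}M_j^{2C_1a_j}\prod_{j=1}^J2^{-2^{j-2}b_j}.
\]
Now $M_j^{2C_1a_j}=2^{4C_1ja_j}$ and $a_{j+1}\leq b_j+6n4^{-j}$, whence $\sum_jja_j\leq6n+\sum_j(j+1)b_j$. Therefore
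\[
\sum_m\phi_m\leq C^n\prod_{j=1}^J\ \sum_{b=0}^n2^{(4C_1(j+1)-2^{j-2})b}.
\]
For all $j$ beyond an absolute constant, the coefficient of $b$ is at most $-1$, and the inner sum is at most $2$. Each of the boundedly many other factors is at most $C^n$. Since $J\leq n$, this proves Theorem \ref{main}(i). \qed

\section{Examples}\label{sec:examples}

\subsection{Necklaces of fans}
We prove Theorem \ref{main}(ii). Put $g_i=2k_i+1$, and let the fan $F_i$ be obtained from $W_{g_i}$ by deleting a rim edge. It has $4k_i+1$ edges. Arrange $F_1,\dots,F_r$ and one further edge $e_0$ in a ring, attaching each fan at the ends of its deleted edge. The resulting graph $G$ has $n$ edges. When $r=1$ it is a wheel.

We work in the chart $x_{e_0}=1$. As a basis of $H_1(G;\Z)$, take bases for the fans followed by a cycle around the ring. Then $\Lambda_G$ has diagonal blocks $\Lambda_{F_i}$ and last column $(b_1,\dots,b_r,1+\sum d_i)$, where $b_i$ and $d_i$ are linear in the variables of $F_i$. Set $R_i=d_i-b_i^T\Lambda_{F_i}^{-1}b_i>0$. We have $\Lambda_G^{-1}=Y+s\ell\ell^T$, with
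\[
Y=\bigoplus_i\Lambda_{F_i}^{-1}\oplus0,\qquad
\ell=(-\Lambda_{F_1}^{-1}b_1,\dots,-\Lambda_{F_r}^{-1}b_r,1),\qquad
s=\frac1{1+\sum R_i}.
\]
Write the variables of $F_i$ as $R_iy_i$, where $y_i$ lies on the hypersurface $R_i=1$, and put $p_i=sR_i$.

Apply Lemma \ref{rankone} with $\Xi=d\Lambda_G$. A fan reduces to a single edge by series and parallel operations, so $\omega_{F_i}^{4j+1}=0$ by \cite[Lemmas 6.10 and 6.11]{Br}. Hence $\tr((Y\Xi)^{4j+1})=0$ for $j\geq1$. The block shape of $Y$ and $\Xi$ gives $U=\sum R_iU^{(i)}$ and $V=\sum R_iV^{(i)}$. Here $U^{(i)}$ and $V^{(i)}$ depend only on the fan $F_i$, and by homogeneity they are forms in $dy_i$ and $d\log R_i$ with coefficients depending on $y_i$ alone. Thus, for $j\geq1$,
\begin{equation}\label{necklace}
\frac{\omega_G^{4j+1}}{4j+1}=\text{the coefficient of }q^j\text{ in }\frac{\sum_ip_iU^{(i)}}{1-\sum_ip_iV^{(i)}} .
\end{equation}

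Consider first the single wheel $W_{g_i}$. Its graph polynomial is $(1+R_i)\Psi_{F_i}$, and $\Psi_{F_i}$ is homogeneous of degree $g_i-1$ in $2g_i-1$ variables. It follows that $\Omega/\Psi_{W_{g_i}}^2=\pm dp_i\wedge\mu_i$, where $\mu_i$ is a volume form in $y_i$. By \eqref{feynman}, its total mass is at least $\binom{2g_i-2}{g_i-1}$. The argument of $\varphi$ in \eqref{wheel} is $p_i$ times a function of $y_i$, and $dp_i=p_i(1-p_i)\,d\log R_i$. Comparing the terms linear in $p_i$ in \eqref{wheel} and \eqref{necklace} gives
\begin{equation}\label{leading}
(4k_i+1)\,U^{(i)}_{k_i}=\pm(4g_i-2)\,d\log R_i\wedge\mu_i .
\end{equation}

Now return to $G$. Every differential belonging to $F_i$ occurs in \eqref{necklace} together with a factor $p_i$. Hence
\[
\omega_G=p_1\cdots p_r\;\psi(p,y)\bigwedge_i(d\log R_i\wedge\mu_i),
\]
where $\psi$ is a polynomial in $p$ of degree less than $n$. Each of the $r$ factors of $\omega_G$ vanishes at $p=0$. So $\psi(0,y)$ comes from the products $\prod_a(4k_a+1)U^{(\pi(a))}_{k_a}$, where $\pi$ is a permutation. Since $F_i$ has only $4k_i+1$ variables and the $k_i$ are distinct, only the identity contributes. By \eqref{leading}, $|\psi(0,y)|=\prod_i(4g_i-2)$.

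Expansion in Legendre polynomials shows that a polynomial $f$ of degree less than $n$ satisfies $|f(0)|\leq rn^2\int_0^{1/r}|f|$. We apply this in each variable on the cube $[0,1/r]^r$, which lies in the simplex $\sum p_i\leq1$. Since $p_1\cdots p_r\bigwedge_id\log R_i=s^{-1}dp_1\cdots dp_r$ and $s\leq1$, we find
\[
J_G(\omega)\geq(rn^2)^{-r}\prod_i(4g_i-2)\binom{2g_i-2}{g_i-1}
=(rn^2)^{-r}\prod_ig_i\binom{2g_i}{g_i}\geq n^{-3r}\,2^{n-1}.
\]
The last step uses $g\binom{2g}{g}\geq2^{2g-1}$. \qed

\subsection{Primitive forms}
We prove Theorem \ref{primitive}. Put $g=2k+1$, so that $n=2g$. By \cite[Proposition 6.20 and Lemma 8.4]{Br}, we may assume that $G$ has $g$ loops and no bridge. Let $z_1,\dots,z_n$ be the edge coordinates on $H\otimes\mathbb C$. The formula of Rojas \cite[Theorem 2.11]{Ro}, with the definition of the Grassmannian polylogarithm inserted, gives
\[
|I_G(\omega^{2g-1})|=(4g-2)\Big(\frac2\pi\Big)^{g-1}
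\bigg|\int_{z_1=1}\log|z_2|\bigwedge_{j=3}^{n}d\log|z_j|\bigg| .
\]
Only terms of bidegree $(g-1,g-1)$ contribute to the wedge product. It is therefore unchanged if every $d\log|z_j|$ is replaced by $d\theta_j$, where $\theta_j=\arg z_j\in\R/\pi\Z$.

Choose a basis $B$ containing the edge $1$, and put $w_j=\exp(2i\theta_j)$. The $2g-2$ equations $z_j=w_j\bar z_j$, for $j\geq3$, form a linear system in the $2g-2$ unknowns $z_e,\bar z_e$, where $e\in B\setminus\{1\}$. Let $D_0(w)$ be its determinant. Since $dz_j-w_jd\bar z_j=2iz_j\,d\theta_j$, we have $D_0(w)\neq0$ wherever $\bigwedge d\theta_j\neq0$. On this locus the map $z\mapsto\theta$ is therefore injective, and $z_2=D_1(w)/D_0(w)$ by Cramer's rule. If the locus is empty there is nothing to prove. Otherwise neither $D_0$ nor $D_1$ is identically zero.

Both polynomials have degree at most one in each $w_j$. By Laplace expansion and total unimodularity, their coefficients are integers of absolute value at most $2$. So $|D_i|\leq4^g$ on the unit torus. The mean of $\log|D_i|$ over the torus is non-negative, since a non-zero integer polynomial has Mahler measure at least $1$. The mean of $\big|\log|D_i|\big|$ is therefore at most $2g\log4<3g$. The torus of angles has volume $\pi^{2g-2}$, and we conclude that
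\[
|I_G(\omega^{2g-1})|\leq(4g-2)\Big(\frac2\pi\Big)^{g-1}6g\,\pi^{2g-2}\leq24g^2(2\pi)^{g-1}\leq n^2(2\pi)^{n/2}. \qed
\]

\end{document}
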